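# A short proof that LDPC codes inherit the local properties of random linear codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mosheiff, Resch, Ron-Zewi, Silas and Wootters proved that Gallager's random LDPC codes have every local property that random linear codes of slightly higher rate have. In particular, these codes achieve list-decoding capacity. We give a self-contained proof of about two pages, based on Chebyshev's inequality, an averaging identity and a collision count. It does not use the threshold theorem for random linear codes, entropy inequalities, Fourier analysis, or the Gilbert–Varshamov bound for LDPC codes. It also removes the assumption that the property is invariant under permutations of the coordinates.

## 1. Introduction

### 1.1 The theorem

A code is a subspace of $\mathbb F_q^n$. The weight of a vector is its number of nonzero coordinates. All rates are design rates in $[0,1]$, and the obvious divisibility conditions are assumed.

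A *random linear code* of rate $R$ is the kernel of a uniformly random $(1-R)n\times n$ matrix.

To define a *Gallager code* of sparsity $s$ and rate $R$, put
$$N=n/s,\qquad t=(1-R)s,$$
and cut $n$ *slots* into $N$ *blocks* of size $s$. A *layer* consists of a uniformly random permutation $\pi$ of $[n]$ and independent uniform coefficients $a_1,\dots,a_n\in\mathbb F_q^*$. A vector $v$ *passes* the layer if
$$\sum_{j\in J}a_jv_{\pi(j)}=0\qquad\text{for every block }J.$$
The code consists of the vectors that pass $t$ independent layers. This is the ensemble of [MRRSW], and for $q=2$ it is that of Gallager [Gal].

A *$b$-local property* is given, for each $n$, by a family of *forbidden* subsets of $\mathbb F_q^n$, each of size at most $b$. A code is *bad* if it contains a forbidden set, and *good* otherwise. The property is *symmetric* if each family is invariant under permutations of the coordinates. (In [MRRSW], symmetry is part of the definition.) Let $R_n^*$ be the largest rate at which a random linear code of length $n$ is good with probability at least $1/2$, or $0$ if there is no such rate.

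**Theorem A** ([MRRSW, Theorem 1.9]). *Fix $q$, $\varepsilon>0$ and a symmetric $b$-local property with $\bar R=\limsup R_n^*<1$. There is $s_0=s_0(\varepsilon,\bar R,q,b)$ such that, for every odd $s\ge s_0$, Gallager codes of sparsity $s$ and rates $R_n\le R_n^*-\varepsilon$ are good with probability tending to $1$.*

We prove the following explicit and more general form.

**Theorem 1.** *Let $b\ge1$, $0<\varepsilon\le1$ and $K=\lceil\ln(2q^b/\varepsilon)\rceil$. Let $C$ be a Gallager code of rate $R$, with $s$ odd or $q\ge3$, and suppose that*
$$s\ge 2K,\qquad t\ge100K\log_2(qs/K).\tag{1}$$
*Consider any $b$-local property, symmetric or not. If a random linear code of some rate at least $R+\varepsilon$ is good with probability at least $1/2$, then*
$$\Pr[C\text{ is bad}]\le\frac{32s}{n}+2q^{b^2}(n+1)^{sq^b}e^{-\varepsilon n/6}.$$

To deduce Theorem A, use the random linear code of rate $R_n^*\ge R_n+\varepsilon>0$. Since $R_n\le1-\varepsilon$, we have $t\ge\varepsilon s$. Hence (1) holds for all $s\ge s_0(\varepsilon,q,b)$, and for each such $s$ the bound tends to $0$.

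### 1.2 Previous work

The proof in [MRRSW] has three parts.

1. **A threshold theorem for random linear codes.** The property is decomposed into row distributions, and $R_n^*$ is expressed by a min–max formula in the entropies of their linear images. The proof is a second moment argument that uses mutual information and data processing.
2. **A containment bound.** Fourier analysis bounds the probability that a Gallager code contains a given subspace of large distance.
3. **The Gilbert–Varshamov bound for $q$-ary Gallager codes.** This extends Gallager's binary result. It defines an exponent by an optimization problem and proves a monotonicity statement about it through several pages of calculus.

To our knowledge this is the only proof of Theorem A in the literature, and later work builds on it. Guruswami and Mosheiff [GM, Lemma 6.12] give a general reduction to random linear codes, which assumes symmetry and rests on the threshold theorem. Levi, Mosheiff and Shagrithaya [LMS] develop thresholds for a different class of properties, the coordinate-wise linear ones. Goyal, Guruswami, Sun and Wootters [GGSW] transfer such properties to Gallager codes by an argument based on [MRRSW]. Silas [Sil] proves a converse to Theorem A for convex properties and quotes Theorem A for the forward direction.

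### 1.3 What is new

The main point is that parts 1 and 3 are not needed.

**The threshold never has to be located.** Suppose that the Gallager code is often bad. Then it supplies its own distribution on forbidden sets: sample a bad code and take a forbidden set inside it. The containment bound shows that this distribution is spread out. One application of Chebyshev's inequality then shows that the random linear code is bad too (Lemma 2). This argument never examines the structure of the forbidden sets, so symmetry plays no role.

**A much weaker distance bound is enough.** We only need to exclude weights up to $Kn/s$, with $K$ fixed and $s$ large. One collision count covers this whole range (Lemma 4). The Gilbert–Varshamov bound and the sharpness of the threshold become corollaries.

We keep part 2, with an averaging identity in place of Fourier analysis (Lemma 3).

**Sources of ideas.** Lemma 2 is a subspace version of the elementary second moment bound for spread measures, an idea from the theory of expectation thresholds [Tal, FKNP, MNSZ]. No theorem of that theory is used. Treating low weights separately follows [MRRSW], as do the recursion and the passage to independent samples in Lemma 3. The averaging identity is the one behind the Plotkin bound. Lemma 4 adapts the classical collision argument for the expansion of random graphs, by applying it only to the last few steps of the exposure.

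Section 2 is the entire proof. Section 3 contains complements, including the bound on $s_0$ stated in [MRRSW].

## 2. The proof

### 2.1 Comparing any random code with a random linear code

Let $L$ be the kernel of a uniformly random $r\times n$ matrix, and put $p=q^{-r}$. Each row annihilates a given subspace $V$ with probability $q^{-\dim V}$, so
$$\Pr[V\subseteq L]=p^{\dim V}.$$

**Lemma 2.** *Let $C$ be a random code with any distribution, and let $G$ be an event. Suppose that*
$$\Pr[G\text{ and }V\subseteq C]\le\gamma\,p^{\dim V}$$
*for every subspace $V$ with $1\le\dim V\le b$. Then, for every $b$-local property,*
$$\Pr[G\text{ and }C\text{ is bad}]\cdot\Pr[L\text{ is good}]\le q^{b^2}\gamma.$$

*Proof.* Let $\eta=\Pr[G\text{ and }C\text{ is bad}]$, and assume $\eta>0$. In each bad code choose a forbidden set, and call its span the *witness* of the code. A witness has dimension at most $b$, and every code containing it is bad.

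Let $\mu$ be the distribution of the witness of $C$, given that $G$ holds and $C$ is bad. The witness lies in $C$, so for $1\le\dim V\le b$,
$$\Pr_{W\sim\mu}[V\subseteq W]\le(\gamma/\eta)\,p^{\dim V}.\tag{2}$$
Count the witnesses in $L$ with weights:
$$X=\sum_W\mu(W)\,p^{-\dim W}\,\mathbf 1[W\subseteq L].$$
Then $\mathbb EX=1$. For independent $W,W'\sim\mu$,
$$\mathbb EX^2=\mathbb E\,p^{\dim(W+W')-\dim W-\dim W'}=\mathbb E\,p^{-\dim(W\cap W')}.$$

Fix $W'$ and split the last expectation according to the value $V$ of $W\cap W'$. There are at most $q^{b^2}$ values, since each is spanned by a $b$-tuple of vectors of $W'$. The value $V=0$ contributes at most $1$. By (2), every other value contributes at most $\gamma/\eta$. Hence $\operatorname{Var}X\le q^{b^2}\gamma/\eta$.

If $L$ is good then $X=0$. By Chebyshev's inequality, this has probability at most $q^{b^2}\gamma/\eta$. ∎

### 2.2 Heavy subspaces

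From now on the parameters are those of Theorem 1. Call a subspace *heavy* if all its nonzero vectors have weight greater than $KN$.

**Lemma 3.** *If $V$ is heavy and has dimension $d$, then all of $V$ passes a given layer with probability at most*
$$(n+1)^{q^d}\,(q^{-d}+e^{-K})^N.$$

*Proof.* First let $\pi$ be a uniformly random *function* $[n]\to[n]$. The $N$ checks are then independent and identically distributed linear forms. Let $f$ be one of them.

Fix a nonzero $v\in V$, of weight $\lambda n$, so that $\lambda>K/s$. The value $f(v)$ is a sum of $s$ independent terms. Each is zero with probability $1-\lambda$ and otherwise uniform in $\mathbb F_q^*$. The probability $z_j$ that the first $j$ terms have nonzero sum satisfies $z_0=0$ and
$$z_{j+1}=(1-z_j)\lambda+z_j\Big(1-\frac{\lambda}{q-1}\Big)=\lambda+\theta z_j,\qquad\text{where }\theta=1-\frac{q\lambda}{q-1}.$$
So $\Pr[f(v)\ne0]=(1-1/q)(1-\theta^s)$.

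In all cases $\theta^s\le e^{-K}$. If $\theta\ge0$, this follows from $\theta\le e^{-\lambda}$. If $\theta<0$, then either $s$ is odd and $\theta^s<0$, or $q\ge3$ and $|\theta|^s\le2^{-s}\le4^{-K}$.

Now let $v$ be uniform in $V$. A nonzero linear form on $V$ is nonzero on exactly a $1-1/q$ fraction of $V$. Therefore
$$\Pr\big[f|_V\ne0\big]=\frac{\Pr_{f,v}[f(v)\ne0]}{1-1/q}\ge(1-q^{-d})(1-e^{-K}).$$
Thus all $N$ checks vanish on $V$ with probability at most $(q^{-d}+e^{-K})^N$.

To return to permutations, let $M_1,\dots,M_n\in\mathbb F_q^d$ be the rows of a matrix whose columns are a basis of $V$. Whether $V$ passes depends on $\pi$ only through the sequence $(M_{\pi(1)},\dots,M_{\pi(n)})$. Let $A$ be the event that this sequence is a rearrangement of $(M_1,\dots,M_n)$. Given $A$, all rearrangements are equally likely, exactly as for a random permutation. So it suffices to show that $\Pr[A]\ge(n+1)^{-q^d}$.

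Suppose that each row value $y$ occurs $n_y$ times among the $M_i$. The sampled sequence has multiplicities $(k_y)$ with probability
$$\frac{n!}{n^n}\prod_y\frac{n_y^{k_y}}{k_y!}.$$
Each factor is largest at $k_y=n_y$. So $A$ is the most likely of at most $(n+1)^{q^d}$ outcomes. ∎

### 2.3 The code is heavy

**Lemma 4.** *The Gallager code $C$ is heavy with probability at least $1-32/N$.*

*Proof.* We may assume $N\ge32$. Fix a vector $v$ of weight $w$, where $1\le w\le KN\le n/2$. Put
$$k=\Big\lceil\frac{w}{32K}\Big\rceil,\qquad x=\frac{8k}{N}.$$
Then $k\le w$ and $k\le N/32+1\le N/16$, so $x\le1/2$. We claim that
$$\Pr[v\text{ passes a given layer}]\le x^{k/2}.\tag{3}$$

Fix the coefficients, and reveal the slots of the $w$ nonzero coordinates of $v$ one at a time. Call a block *violated* if the terms placed in it so far have nonzero sum. A step that lands in an unviolated block raises the number of violated blocks by one. Any other step lowers it by at most one.

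Call a step a *hit* if at most $k$ blocks are violated just before it, and it lands in one of them. At least $n/2$ slots are always free. So, whatever happened earlier, a step is a hit with probability at most $ks/(n/2)=2k/N$.

If $v$ passes, the number of violated blocks ends at zero. It is therefore at most $k$ before each of the last $k$ steps, and at most half of these steps raise it. So at least $k/2$ of the last $k$ steps are hits. A union bound over the set of these hits gives probability at most $2^k(2k/N)^{k/2}=x^{k/2}$. This proves (3).

Now put $\Lambda=\log_2(qs/K)\ge2$. The vectors with a given value of $k$ have weight at most $u=32Kk=4KxN\le n$. Their number is at most
$$\binom nu q^u\le\Big(\frac{eqn}{u}\Big)^u\le\Big(\frac{qs}{Kx}\Big)^u\le x^{-(\Lambda+1)u}\le x^{-48K\Lambda k}.\tag{4}$$
By (3) and (1), each of them lies in $C$ with probability at most $x^{kt/2}\le x^{50K\Lambda k}$. So $C$ contains one of them with probability at most $x^k\le(8k/N)\,2^{1-k}$. Summing over $k\ge1$ gives $32/N$. ∎

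### 2.4 Proof of Theorem 1

Let $L$ be the random linear code in the hypothesis, with $r$ checks. The code $C$ has $m=tN$ checks, and $r+\varepsilon n\le m\le n$. Let $G$ be the event that $C$ is heavy.

Let $V$ have dimension $d$, where $1\le d\le b$. If $V$ is not heavy, then $\Pr[G\text{ and }V\subseteq C]=0$. If $V$ is heavy, apply Lemma 3 to the $t\le s$ independent layers. Since $e^{-K}\le q^{-d}\varepsilon/2$,
$$\Pr[V\subseteq C]\le(n+1)^{sq^b}q^{-dm}(1+\varepsilon/2)^m\le(n+1)^{sq^b}\,2^{-\varepsilon n}e^{\varepsilon n/2}\,q^{-dr}.$$
As $\ln2>2/3$, Lemma 2 applies with $\gamma=(n+1)^{sq^b}e^{-\varepsilon n/6}$. It gives
$$\Pr[G\text{ and }C\text{ is bad}]\le2q^{b^2}\gamma.$$
By Lemma 4, $G$ fails with probability at most $32s/n$. Adding the two bounds proves Theorem 1, and with it Theorem A. ∎

## 3. Complements

Nothing in this section is needed for Theorem A. We write $h_q$ for the $q$-ary entropy function.

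### 3.1 Consequences

In the first two items, $s$ is a sufficiently large constant, odd if $q=2$.

**List decoding.** A code is $(\alpha,\ell)$-list-decodable if no Hamming ball of radius $\alpha n$ contains $\ell+1$ codewords. This property is $(\ell+1)$-local. So Theorem 1 transfers it from random linear codes to Gallager codes, with the same $\alpha$ and $\ell$ and a loss of $\varepsilon$ in rate. This is [MRRSW, Theorem 1.2].

For $0<\alpha<1-1/q$, a random linear code of rate $1-h_q(\alpha)-\varepsilon$ is $(\alpha,O_{\alpha,q}(1/\varepsilon))$-list-decodable with high probability [GHK]. Hence Gallager codes achieve list-decoding capacity with list size $O_{\alpha,q}(1/\varepsilon)$.

**The Gilbert–Varshamov bound.** For $0<\delta<1-1/q$, forbid each nonzero vector of weight less than $\delta n$. By a union bound, a random linear code of rate at most $1-h_q(\delta)-\varepsilon$ is good with probability at least $1-q^{-\varepsilon n}$. By Theorem 1, Gallager codes therefore approach the Gilbert–Varshamov bound.

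**Sharp thresholds.** In Lemma 2, let $C$ be a random linear code whose rate is at least $\varepsilon$ below that of $L$, and let $G$ be the sure event. Then
$$\Pr[C\text{ is bad}]\cdot\Pr[L\text{ is good}]\le q^{b^2-\varepsilon n}.$$
Take first $L$ of rate $R_n^*$, and then $C$ of rate $R_n^*+1/n$. This shows that every local property has a sharp threshold for random linear codes, which is [MRRSW, Corollary 1.14].

### 3.2 The parity condition is necessary

Theorem 1 excludes only the case where $q=2$ and $s$ is even. In that case every Gallager code contains the all-ones vector.

Forbid each vector of weight at least $0.9n$. This property is symmetric and $1$-local. Distinct nonzero binary vectors lie in a random linear code pairwise independently, so the inequalities of Markov and Chebyshev give $R_n^*\to1-h_2(0.1)\approx0.53$. Yet every binary Gallager code of even sparsity is bad. Thus the extension of Theorem A to even $s$ mentioned in [MRRSW, Remark 1.3] holds exactly when $q\ge3$.

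### 3.3 The size of $s_0$

Remark 1.10 of [MRRSW] states that one can take $s_0=O(K/\delta)$, where $\delta=h_q^{-1}(1-\bar R)$. Condition (1) gives this up to a factor $\log q$. The factor appears because Lemma 4 ignores the randomness of the coefficients, and it can be removed.

**Proposition 5.** *Lemma 4 and Theorem 1 remain true if the second condition in (1) is replaced by $t\ge250K\log_q(qs/K)$. Consequently, Theorem A holds with $s_0=8000K/\delta$.*

*Proof.* That condition was used only in Lemma 4. For $q\le5$ the new condition implies the old one. So let $q\ge7$, and keep the notation of the proof of Lemma 4.

Put $j=k-1$, so that $w>32Kj$. If $j\ge1$, the support of $v$ lands in at most $j$ blocks with probability at most
$$\binom Nj\Big(\frac jN\Big)^w\le e^j\Big(\frac jN\Big)^{w-j}\le e^j\,16^{-31Kj}\le e^{-2Kj}\le q^{-k},$$
where we used $K\ge\ln q$. If $j=0$, this probability is zero.

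If the support meets at least $k$ blocks, then $v$ passes with probability at most $(q-1)^{-k}$ over the coefficients. In total, $v$ passes a layer with probability at most $2(q-1)^{-k}\le q^{-k/2}$. The geometric mean of this bound and (3) is $(x/q)^{k/4}$.

Let $\Lambda'=\log_q(qs/K)\ge1$. By the first two inequalities in (4), at most $(q/x)^{32K\Lambda'k}$ vectors have a given value of $k$. So $C$ contains one of them with probability at most
$$(x/q)^{(t/4-32K\Lambda')k}\le x^k,$$
and the proof of Lemma 4 ends as before.

Finally, write $s=cK/\delta$ with $c\ge8000$. Since $\delta\le1-1/q$, for large $n$ we have
$$1-R_n\ge1-\bar R=h_q(\delta)\ge\delta\log_q\frac{q-1}{\delta}\ge\frac\delta2\log_q\frac q\delta.$$
Thus $t\ge(cK/2)\log_q(q/\delta)$, while $\log_q(qs/K)\le(1+\log_2c)\log_q(q/\delta)$. The new condition follows from $c/2\ge250(1+\log_2c)$, which holds for all $c\ge8000$. ∎
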